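\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ini}{in}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ps}[1]{\langle #1\rangle}
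\newcommand{\ls}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\wh}{\widehat}

\title{Dimension sequences of formal power series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F25; Secondary 13C15, 13B35}
\keywords{Krull dimension, formal power series ring, dimension sequence, local domain, flatness}

\begin{document}
\raggedbottom

\begin{abstract}
For a finite-dimensional commutative ring $R$, the dimensions of the polynomial rings $R[x_1,\dots,x_s]$ grow linearly in $s$, and Arnold and Gilmer determined in 1974 which sequences occur. For the dimensions $d_s=\dim R[[x_1,\dots,x_s]]$, the possible finite pairs $(d_0,d_1)$ were recently found by Tran, Vo, and Nguyen. We prove that the full sequence is subject to no upper bound of any kind. Every sequence with $d_0=1$ and $d_s\ge d_{s-1}+2s+1$, with the value $\infty$ allowed, is realized by a domain. Thus the dimensions can all be finite and grow faster than any given function, and they can first become infinite at any given number of variables.
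\end{abstract}

\maketitle

\section{Background, related results, and the main theorem}\label{sec:intro}

All rings are commutative with identity, and $\dim$ is Krull dimension. We put $\N_0=\{0,1,2,\dots\}$ and write $X=(x_1,\dots,x_s)$. The \emph{power series dimension sequence} of a ring $R$ is
\[
 d_s(R)=\dim R[[x_1,\dots,x_s]]\qquad(s\ge0).
\]
One always has $d_{s+1}(R)\ge d_s(R)+1$, with equality for Noetherian rings.

The corresponding sequence for polynomial rings is completely understood. By Seidenberg's inequality \cite{Seidenberg}, each term is at most twice the previous one plus one. Jaffard \cite{Jaffard} showed that the sequence is eventually an arithmetic progression when $\dim R<\infty$, and Arnold and Gilmer \cite{ArnoldGilmer} described all sequences that arise.

For power series, most of what is known concerns the first step. Arnold \cite{Arnold73} showed that $d_1(R)=\infty$ unless $R$ has the strong finite type (SFT) property. Coykendall \cite{Coykendall} found an SFT domain with $d_0=1$ and $d_1=\infty$. Kang and Park \cite{KangPark} gave rings with $2d_0+1<d_1<\infty$, answering a question of Coykendall and Gilmer. Finally, Tran, Vo, and Nguyen \cite{TVN} proved that every pair with $1\le d_0<d_1<\infty$ occurs.

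Whole sequences have been computed for special classes. A zero-dimensional SFT ring has $d_s=s$ \cite{CCD}, and an SFT Pr\"ufer domain of finite dimension $d\ge1$ has $d_s=sd+1$ \cite{Arnold81,Arnold82}. These sequences are linear. Since $k[[x_1,\dots,x_s]]$ embeds in $k[[x_1,x_2]]$ for every field $k$, one might expect that the first few terms always control the rest. Our main result shows that they do not.

\begin{theorem}\label{thm:main}
Let $d_0\ge1$ be an integer, and let $d_1,d_2,\ldots\in\N_0\cup\{\infty\}$ satisfy
\[
 d_1>d_0,\qquad d_s\ge(s+1)^2\quad(s\ge1),\qquad d_s\ge d_{s-1}+s+1\quad(s\ge2).
\]
Then there is a ring $R$ with $\dim R[[x_1,\dots,x_s]]=d_s$ for every $s\ge0$. If $d_0=1$, then $R$ can be taken to be a domain.
\end{theorem}

The hypotheses hold whenever $d_s\ge d_{s-1}+2s+1$ for all $s\ge1$. Hence neither Seidenberg's inequality nor Jaffard's theorem has an analogue for power series, even among one-dimensional domains with all $d_s$ finite. The theorem is not a full classification: we do not know which slowly growing sequences occur.

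The main step is to produce one jump, of prescribed size, at a prescribed place.

\begin{theorem}\label{thm:local}
For every $n\ge1$ and $m\in\N_0\cup\{\infty\}$, there is a one-dimensional local domain $T$ with
\[
 d_s(T)=(s+1)^2\quad(s<n),\qquad d_n(T)=(n+1)^2+m,\qquad d_s(T)\le(n+2)s+1+m\quad(s>n).
\]
\end{theorem}

Both theorems hold in every equal characteristic. The ring $T$ conceals a Noetherian domain $D$ of dimension $m$ behind $n$ incomplete fields $L_1,\dots,L_n$. The completion of $L_i$ is no longer a field, and its maximal ideal contains series over $L_{i+1}$, with $L_{n+1}=D$. A prime ideal of a power series ring can pass from $L_i$ to its completion, through a relation such as $x_i=c_i$, but this uses up a variable. So $D$ is reached only when $n$ variables are available.

Our method draws on several sources. Series with coefficients of weight at most $2^j-1$, the passage from a filtered field to a one-dimensional local domain, and bounded division come from \cite{TVN}; see also \cite{TTVN}. Section~\ref{sec:weights} puts these ideas in a form that can be iterated. The fields $L_i$ are modeled on the subrings with prescribed completions of Ferrand and Raynaud \cite{FR} and Olberding \cite{Olberding}, and their generators are chosen generically, as in \cite{Heitmann}. Our lower bound uses large generic fibers, as does \cite{Arnold81}. The new ingredients are the nested tower of Section~\ref{sec:tower} and the flatness theorem of Section~\ref{sec:flat}. Section~\ref{sec:dim} proves Theorem~\ref{thm:local}, and Section~\ref{sec:sequences} deduces Theorem~\ref{thm:main}.

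\section{Weighted rings and bounded division}\label{sec:weights}

A \emph{weight} on an abelian group $E$ is a function $w\colon E\to\N_0$ with $w(0)=0$ and $w(a-b)\le\max\{w(a),w(b)\}$. For a \emph{weighted ring} we also require $w(1)=0$ and $w(ab)\le w(a)+w(b)$, and the last inequality defines \emph{weighted modules}. Subgroups carry the restricted weight. We write $E^\dd$ for $E$ with the zero weight. A map $\varphi$ is \emph{bounded} if $w(\varphi(a))\le w(a)+C$ for some constant $C$.

We use three \emph{operators} on weighted groups.
\begin{itemize}
\item $E\ls z$ consists of the Laurent series $\sum a_jz^j$ for which there is $d\in\N_0$ such that $a_j=0$ for $j<-d$ and $w(a_j)\le2^{j+d}-1$ for $j\ge-d$. The least such $d$ is the weight of the series.
\item $E\ps z\subseteq E\ls z$ consists of the series without negative powers of $z$.
\item $E^\ell$ is $E$, where the new weight of $a$ is the least $d$ with $w(a)\le2^d-1$.
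\end{itemize}
They preserve weighted rings and modules, because $(2^a-1)+(2^b-1)\le2^{a+b}-1$ for $a,b\ge0$. A bounded additive map, applied to coefficients, induces a bounded map. For a weighted ring $\Lambda$ we have
\begin{equation}\label{eq:split}
 \Lambda\ls z=\Lambda\ps z[1/z],\qquad \Lambda\ps z=\Lambda^\ell\oplus z\Lambda\ps z,
\end{equation}
and the two projections and division by $z$ are bounded.

Let $E[[X]]_b$ be the group of power series in $X$ whose coefficients have bounded weight, weighted by the largest weight of a coefficient. A \emph{series functor} $\F$ sends $E$ to $E[[X]]_b$ and then applies finitely many operators, each with a new variable. We put
\[
 \delta(\F)=s+\text{(the number of operators of type $\ps z$ in $\F$)}.
\]
The construction $[[X]]_b$ commutes with all three operators. So if $\G$ is a composite of operators, then $E\mapsto\F(\G(E))$ is again a series functor, written $\F\G$. Note that $\F(E)\subseteq\F(E^\dd)$.

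All estimates below rest on one recurrence, taken from \cite[Proposition~3.2]{TVN}. If $A,B,C\ge0$ and
\begin{equation}\label{eq:rec}
 \theta_j\le C+\max\Bigl\{A2^j,\ \max_{i<j}\bigl(\theta_i+B2^{j-i}\bigr)\Bigr\}\quad(j\ge0),
 \qquad\text{then}\qquad \theta_j\le(A+2B+C)2^j.
\end{equation}
This follows by induction from $B2^d+C\le(2B+C)(2^d-1)$ for $d\ge1$.

Let $\Lambda'\subseteq\Lambda$ be weighted rings, and fix $x\in\Lambda$ of weight zero. Call $u\in\Lambda$ \emph{regular of degree $e$} if each $f\in\Lambda$ is uniquely of the form $uq+\sum_{i<e}r_ix^i$ with $q\in\Lambda$ and $r_i\in\Lambda'$, and $q$ and the $r_i$ are bounded functions of $f$. For $e=0$ this says that $u$ is a unit.

\begin{lemma}\label{lem:regular}
If $u$ is regular of degree $e$, then so are $u\in\Lambda^\ell$, every element of $\Lambda\ps z$ with constant coefficient $u$, and every element of $\Lambda\ls z$ with lowest nonzero coefficient $u$. Here the same operator is applied to $\Lambda'$. In particular, $z$ lies in the Jacobson radical of $\Lambda\ps z$.
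\end{lemma}

\begin{proof}
The first case is clear. Let $v=u+v_1z+\cdots$ and $f=\sum f_jz^j$ lie in $\Lambda\ps z$. In degree $j$, the equation $f=vq+r$ reads $uq_j+r_j=f_j-\sum_{i<j}v_{j-i}q_i$, which determines $q_j$ and $r_j$. Their weights satisfy \eqref{eq:rec} with $A=2^{w(f)}$ and with $B,C$ independent of $f$. So the weights of $q$ and $r$ exceed $w(f)$ by at most a constant. The Laurent case follows on multiplying $v$ and $f$ by powers of $z$.
\end{proof}

Let $P$ be a weighted $\Lambda$-module, and let $\LL$ be a set of linear maps $P\to\Lambda$ that do not increase weights. We say that $(P,\LL)$ has \emph{bounded division} if $\Lambda$ is Noetherian and every ideal $J=(b_1,\dots,b_r)$ admits a constant $C$ with the following property:
\[
 h\in P,\ \ \lambda(h)\in J\text{ for all }\lambda\in\LL
 \quad\Longrightarrow\quad h=\sum b_iq_i\ \text{ with }\ w(q_i)\le w(h)+C.
\]
The choice of generators is immaterial. We say that $\Lambda$ has bounded division if $(\Lambda,\{\mathrm{id}\})$ does.

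\begin{lemma}\label{lem:division}
If $\Lambda$ and $(P,\LL)$ have bounded division, then so do their images under each operator. Moreover, $\dim\Lambda\ps z\le\dim\Lambda+1$ and $\dim\Lambda\ls z\le\dim\Lambda$.
\end{lemma}

\begin{proof}
The operator $\ell$ causes no difficulty. For an ideal $J$ of $\Lambda\ps z$, let $\ini_j(J)\subseteq\Lambda$ be the ideal of $z^j$-coefficients of elements of $J$ of order at least $j$. These ideals increase with $j$. Hence there are $f_1,\dots,f_r\in J$, with orders $e_i$ and lowest coefficients $b_i$, such that $\ini_j(J)=(b_i:e_i\le j)$ for all $j$.

Let $h\in P\ps z$ satisfy $\lambda(h)\in J$ for all $\lambda$. Suppose that we have removed the terms of degree less than $j$ by subtracting multiples of the $f_i$. The $z^j$-coefficient $h_j$ of what is left has $\lambda(h_j)\in\ini_j(J)$ for all $\lambda$. So $h_j=\sum_{e_i\le j}b_iq_{ij}$ with $w(q_{ij})\le w(h_j)+C$, where $C$ does not depend on $j$, and we subtract $\sum_if_iz^{j-e_i}q_{ij}$. The numbers $\max_iw(q_{ij})$ satisfy \eqref{eq:rec} with $A=2^{w(h)}$. Thus $h=\sum f_iq_i$, where $q_i=\sum_jq_{ij}z^{j-e_i}$ has weight at most $w(h)$ plus a constant. The case $P=\Lambda$ shows that the $f_i$ generate $J$, so $\Lambda\ps z$ is Noetherian.

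For an ideal $J$ of $\Lambda\ls z$, apply this to $J\cap\Lambda\ps z$ and the element $z^{w(h)}h$ of weight zero. The dimension bounds hold because $z$ lies in the Jacobson radical of the Noetherian ring $\Lambda\ps z$, with quotient $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:noeth}
Let $\F$ be a series functor.
\begin{enumerate}
\item[(a)] Let $\Lambda$ be a Noetherian ring with the zero weight, or let $s=0$ and let $\Lambda$ be any weighted field. Then $\F(\Lambda)$ is Noetherian, and $\dim\F(\Lambda)\le\dim\Lambda+\delta(\F)$.
\item[(b)] Let $k$ be a field with the zero weight, $E$ a weighted $k$-vector space, and $J$ an ideal of $\F(k)$. An element $f\in\F(E)$ lies in $J\F(E)$ if and only if $\lambda(f)\in J$ for every linear form $\lambda\colon E\to k$, applied to coefficients. Moreover, $\F(E)$ is flat over $\F(k)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the ring $\Lambda[[X]]_b$ has bounded division, so Lemma~\ref{lem:division} applies. In (b), division by a standard basis of an ideal of $k[[X]]$ (see \cite[Chapter~7]{dJP}) works for series with coefficients in any vector space, such as $\{a\in E:w(a)\le N\}$, and commutes with linear forms. So $E[[X]]_b$, with the maps $\lambda$, has bounded division over $k[[X]]$, and Lemma~\ref{lem:division} gives the criterion. It says that $\F(E)$ is a submodule of the flat module $\Pi=\prod_\lambda\F(k)$ with $J\Pi\cap\F(E)=J\F(E)$ for every $J$. Hence $\Pi/\F(E)$ is flat, and so is $\F(E)$.
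\end{proof}

For $f\in\F(\Lambda)$, undo the operators from the last to the first, taking the constant coefficient at each $\ps z$ and the lowest nonzero coefficient at each $\ls z$. This produces a series $f^*\in\Lambda[[X]]_b$, and we put $\lc(f)=f^*(0)$. We call $f$ a \emph{formal unit} if $\lc(f)$ is a unit of $\Lambda$. Formal units are closed under multiplication. By Lemma~\ref{lem:regular}, they are units of $\F(\Lambda^\dd)$.

\section{The tower of fields and the local domain}\label{sec:tower}

Fix $n\ge1$ and $m\in\N_0\cup\{\infty\}$. Let $\Bbbk$ be a prime field and let $\kappa=2^{\aleph_0}$. Choose fields
\[
 \Bbbk\subset k_0\subset k_1\subset\dots\subset k_{n+1},
\]
each of transcendence degree $\kappa$ over the one before. Let $D$ be a Noetherian domain of dimension $m$ and cardinality $\kappa$ that contains $k_{n+1}$. For finite $m$ take a polynomial ring, and for $m=\infty$ take Nagata's example \cite[Appendix, Example~1]{Nagata}. Give these rings the zero weight, and put $L_{n+1}=D$.

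We define weighted fields $L_n,\dots,L_1$ of cardinality $\kappa$ in turn, with $k_i\subseteq L_i$ of weight zero. Given $L_{i+1}$, put
\begin{equation}\label{eq:C}
 \Omega_i=(k_i\ls{c_i})^\ell,\qquad
 C_i=\Omega_i\oplus y_i\,L_{i+1}\ls{c_i}\ps{y_i}\ \subseteq\ L_{i+1}\ls{c_i}\ps{y_i}.
\end{equation}
As a ring, $\Omega_i$ is the field $k_i((c_i))$. By Lemma~\ref{lem:regular}, $C_i$ is a local domain with residue field $\Omega_i$.

\begin{lemma}\label{lem:dense}
There is a field $L_i$ with $k_i(c_i)\subseteq L_i\subseteq C_i$ such that every element of $C_i$ is the sum of an element of $L_i$ and an element of weight zero.
\end{lemma}

\begin{proof}
Enumerate $C_i$ as $(f_\alpha)_{\alpha<\kappa}$. The ring $\Bbbk[[c_i]]$ has weight zero. It contains $\kappa$ elements algebraically independent over $k_i(c_i)$, because $k_i$ and $\Bbbk((c_i))$ are linearly disjoint over $\Bbbk$. So we can recursively choose $\theta_\alpha\in\Bbbk[[c_i]]$ such that the residues of the $f_\alpha+\theta_\alpha$ in $\Omega_i$ are algebraically independent over $k_i(c_i)$. The $k_i(c_i)$-algebra generated by the $f_\alpha+\theta_\alpha$ then injects into $\Omega_i$, so its fraction field $L_i$ lies in $C_i$.
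\end{proof}

We give $L_i$ the weight induced by $C_i$. Following \cite{TVN}, put
\begin{equation}\label{eq:T}
 T=\Bigl\{\sum_{j\ge0}a_jt^j:\ a_0\in k_0,\ a_j\in L_1,\ w(a_j)\le2^j-1\Bigr\},
\end{equation}
and let $\m$ be the ideal defined by $a_0=0$.

\begin{proposition}\label{prop:T}
The ring $T$ is a one-dimensional local domain with maximal ideal $\m$ and fraction field $T[1/t]=L_1\ls t$. For every $s$,
\[
 T[[X]][1/t]=L_1[[X]]_b\ls t,\qquad \sqrt{tT[[X]]}=\m[[X]],\qquad T[[X]]/\m[[X]]=k_0[[X]].
\]
\end{proposition}

\begin{proof}
The argument is that of \cite[Proposition~2.2]{TVN}. The geometric series shows that $1+\m$ consists of units. For $a,b,c\ge1$ we have $(2^a-1)+(2^b-1)+(2^c-1)\le2^{a+b+c-1}-1$, so $\m^3\subseteq tT$. This gives the second formula, and the other two follow from the definitions. Finally, $L_1\ls t$ is a zero-dimensional domain by Corollary~\ref{cor:noeth}(a), hence a field.
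\end{proof}

\section{Flatness over the incomplete fields}\label{sec:flat}

The following theorem keeps the primes hidden in $C_i$ from appearing over $L_i$ until a formal unit has been killed.

\begin{theorem}\label{thm:flat}
Let $1\le i\le n$, and let $\F$ be a series functor.
\begin{enumerate}
\item[(a)] The map $\F(L_i)\to\F(L_i^\dd)$ is flat.
\item[(b)] The map $\F(L_i)\to\F(C_i)$ is faithfully flat.
\item[(c)] If $I$ is an ideal of $\F(L_i)$ and $f\in\F(L_i)\cap I\F(L_i^\dd)$, then $uf\in I$ for some formal unit $u\in\F(L_i)$.
\end{enumerate}
\end{theorem}

The proof occupies this section. We use descending induction on $i$. After renumbering, we may assume that $i=1$ and that the theorem holds at all levels $j\ge2$ for all functors. We also use induction on the number of operators in $\F$. The operator $\ell$ does not change the underlying ring, and $\ls z$ is a localization of $\ps z$, so there are two essential cases:
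\[
 \text{(I)}\ \ \F=[[X]]_b,\quad\fa=(X);\qquad\qquad
 \text{(II)}\ \ \F(E)=\F_0(E)\ps z,\quad\fa=(z).
\]
In case (II), a subscript $0$ on a ring indicates that $\F$ is replaced by $\F_0$.

Write $L=L_1$ and $C=C_1$, and put
\[
 S=\F(L),\qquad \wh S=\F(C),\qquad S^\dd=\F(L^\dd),\qquad \wh S^\dd=\F(C^\dd).
\]
The ring $S^\dd$ is Noetherian. By Corollary~\ref{cor:noeth}(b), $\F(E^\dd)$ is flat over $S^\dd$ for every $L$-vector space $E$. By Lemma~\ref{lem:dense}, there is a function $\gamma\colon C\to C$ with $\gamma(0)=0$, $w(\gamma(a))=0$, and $a-\gamma(a)\in L$. Applied to coefficients, it gives a function $\gamma\colon\wh S^\dd\to\wh S$ that does not increase weights and satisfies $f-\gamma(f)\in S^\dd$. Therefore
\begin{equation}\label{eq:square}
 \wh S\cap S^\dd=S,\qquad \wh S/S\cong\wh S^\dd/S^\dd\cong\F\bigl((C/L)^\dd\bigr).
\end{equation}
We begin with a version of Cartan's lemma on matrices.

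\begin{lemma}\label{lem:cartan}
\begin{enumerate}
\item[(a)] In cases \textup{(I)} and \textup{(II)}, let $\Theta\equiv1\pmod\fa$ be a square matrix over $\wh S^\dd$. There is a matrix $\Psi\equiv1\pmod\fa$ over $\wh S$ such that $\Psi\Theta$ has entries in $S^\dd$.
\item[(b)] For any $\F$ and any formal unit $u\in\wh S$, there is a formal unit $v\in\wh S$ with $uv\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define the coefficients of $\Psi$, with respect to $X$ in case (I) and $z$ in case (II), by
\[
 \Psi_0=1,\qquad \Psi_\alpha=\gamma\Bigl(-\sum_{\beta+\beta'=\alpha,\ \beta'\ne0}\Psi_\beta\Theta_{\beta'}\Bigr).
\]
In case (I) they have weight zero. In case (II) their weights in $\wh S_0$ satisfy \eqref{eq:rec}. So $\Psi$ has entries in $\wh S$. By construction, the coefficients of $\Psi\Theta$ lie in $L$, respectively $S_0^\dd$.

(b) In case (I), apply (a) to $\Theta=u/\lc(u)$. In case (II), we may assume by induction that the constant coefficient $u_0$ of $u$ lies in $S_0$. Apply (a) to $\Theta=u/u_0$; then $\Psi u\in\wh S\cap S^\dd=S$. If $\F$ ends with $\ls z$, first multiply $u$ by a power of $z$.
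\end{proof}

We next pass down the tower to reach Noetherian rings. For $1\le j\le n+1$, let
\[
 \G_j(E)=E\ls{c_{j-1}}\ps{y_{j-1}}\cdots\ls{c_1}\ps{y_1},\qquad \eta_j=y_1\cdots y_{j-1},
\]
so that $\G_1$ is the identity and $\eta_1=1$. Put
\[
 P_j=\F\G_j(L_j),\qquad \wh P_j=\F\G_j(C_j),\qquad N_j=\F\G_j(\Omega_j)\quad(j\le n),\qquad N_{n+1}=P_{n+1}.
\]
Each $N_j$ is Noetherian by Corollary~\ref{cor:noeth}(a). By \eqref{eq:split} and \eqref{eq:C},
\[
 S=P_1\subseteq\wh P_1\subseteq P_2\subseteq\wh P_2\subseteq\dots\subseteq P_{n+1},\qquad
 \wh P_j=N_j\oplus y_jP_{j+1}.
\]
We make $N_j$ an $S$-algebra through the projection $\wh P_j\to N_j$. For $i<j$ we have $N_i\subseteq N_j$ and $N_i\subseteq P_j$, and the map $S\to N_j/y_iN_j$ factors through $N_i$. By induction, $P_j\to\wh P_j$ is faithfully flat for $2\le j\le n$.

Each of these rings has the form $\F(\Lambda)$ for a weighted domain $\Lambda$ that is an $L$-algebra. A superscript $\dd$ denotes the corresponding ring $\F(\Lambda^\dd)$, and formal units are taken with respect to $\F$ and $\Lambda$. If $0\ne y\in\Lambda$, then $\F(\Lambda^\dd)/(y)=\F((\Lambda/y\Lambda)^\dd)$ is flat over $S^\dd$. Hence
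\begin{equation}\label{eq:nzd}
 y\text{ is a nonzerodivisor on }\F(\Lambda^\dd)/I\F(\Lambda^\dd)\text{ for every ideal $I$ of $S^\dd$}.
\end{equation}
Finally, consider the subrings
\[
 A_j=N_1+\eta_2N_2+\dots+\eta_jN_j\subseteq N_j,\qquad R_j=A_{j-1}+\eta_jP_j\subseteq P_j\quad(j\ge2).
\]
Then $R_2=\wh S$ and $R_{n+1}=A_{n+1}$, and $A_j\subseteq R_{j+1}=A_{j-1}+\eta_j\wh P_j$ for $2\le j\le n$. An element of one of these subrings is a formal unit exactly when its coefficient $\lc$ is nonzero modulo $y_1$. Indeed, that residue lies in the field $\Omega_1$, and $y_1$ lies in the Jacobson radical of $\Lambda$.

\begin{lemma}\label{lem:strata}
Let $I$ be an ideal of $S$ and let $1\le j\le n+1$. The $N_j$-module
\[
 M_j(I)=(IN_j^\dd\cap N_j)/IN_j
\]
is annihilated by a formal unit of $A_j$.
\end{lemma}

\begin{proof}
We use induction on the number of operators and then on $j$. It suffices to treat cases (I) and (II). Put $I^*=IN_j^\dd\cap N_j$ and $M=M_j(I)$. For $i<j$, let $u_i\in A_i$ be a formal unit annihilating $M_i(I)$. We claim that
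\begin{equation}\label{eq:ydir}
 u_iM\subseteq y_iM.
\end{equation}
We have $N_i=\F'(k_i)$ and $N_j/y_iN_j=\F'(E)$, where $\F'(V)=\F\G_i\bigl((V\ls{c_i})^\ell\bigr)$ and $E$ is a weighted $k_i$-algebra. Let $\bar f\in\F'(E)$ be the image of $f\in I^*$. For every linear form $\lambda\colon E\to k_i$, the element $\lambda(\bar f)$ lies in $IN_i^\dd\cap N_i$, so $\lambda(u_i\bar f)\in IN_i$. By Corollary~\ref{cor:noeth}(b), $u_if\in IN_j+y_iN_j$. By \eqref{eq:nzd}, $I^*\cap y_iN_j=y_iI^*$, and \eqref{eq:ydir} follows.

Consider case (I). For $j=1$, the ring $N_1^\dd$ is the $(X)$-adic completion of $N_1$, so Krull's intersection theorem shows that an element of $1+(X)N_1$ annihilates $M$. For $j>1$, put $v=u_1\cdots u_{j-1}$. Then $vM\subseteq\eta_jM$. Since $M$ is finitely generated, it is annihilated by some $v^a-\eta_j\beta$ with $\beta\in N_j$. This is a formal unit of $A_j$.

Consider case (II), and put $J_a=\ini_a(I)\subseteq S_0$. This ideal is computed from the image of $I$ in $S_0[z]/(z^{a+1})$. By induction, $N_{j,0}^\dd$ is flat over $S_0$. Therefore
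\[
 \ini_a(IN_j^\dd)=J_aN_{j,0}^\dd,\qquad\text{whereas}\qquad \ini_a(IN_j)\supseteq J_aN_{j,0}.
\]
The ascending chain $(J_aN_{j,0})_a$ has only finitely many distinct members. So the lemma for $\F_0$ provides one formal unit $u_0\in A_{j,0}$ with
\[
 u_0\ini_a(I^*)\subseteq u_0\bigl(J_aN_{j,0}^\dd\cap N_{j,0}\bigr)\subseteq\ini_a(IN_j)\qquad\text{for all }a.
\]
It follows that $u_0^bI^*\subseteq IN_j+(I^*\cap z^bN_j)$ for all $b$. For large $b$, the Artin--Rees lemma gives $u_0^bM\subseteq zM$. Now $v=u_0^bu_1\cdots u_{j-1}$ satisfies $vM\subseteq z\eta_jM$. So $M$ is annihilated by some $v^a-z\eta_j\beta$, which is a formal unit of $A_j$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $2\le j\le n$, and let $\fc$ be an ideal of $P_j$. If $\fc\wh P_j$ contains a formal unit $u$ of $R_{j+1}$, then $\fc$ contains a formal unit of $R_j$.
\end{lemma}

\begin{proof}
Setting $y_{j-1}=0$ in $u$ gives a formal unit $u'\in A_{j-1}$ with $u-u'\in\eta_j\wh P_j$. By faithful flatness, $u'\in\fc+\eta_jP_j$. In case (I), any element $u'-\eta_j\beta$ of $\fc$ is a formal unit of $R_j$.

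In case (II), reduce modulo $z$. By induction on the number of operators, there is a formal unit $u_0\in R_{j,0}$ lying in $\fc+zP_j$. Then $u_0u'\in\fc+z\eta_jP_j$, and an element $u_0u'-z\eta_j\beta$ of $\fc$ is a formal unit of $R_j$.

If $\F$ ends with $\ls z$, contract $\fc$ to the version of $P_j$ formed with $\ps z$. By flatness, the extension of the contracted ideal to the corresponding version of $\wh P_j$ is saturated with respect to $z$. It therefore contains the multiple $z^au$ of order zero, and case (II) applies.
\end{proof}

\begin{lemma}\label{lem:krull}
If $I$ is an ideal of $S$ and $f\in S\cap IS^\dd$, then $uf\in I\wh S$ for some formal unit $u\in S$.
\end{lemma}

\begin{proof}
Consider the following assertions.
\begin{enumerate}
\item[$(\ast_j)$] Each $f\in P_j\cap IP_j^\dd$ is multiplied into $IP_j$ by a formal unit of $R_j$.
\item[$(\wh\ast_j)$] Each $f\in\wh P_j\cap I\wh P_j^\dd$ is multiplied into $I\wh P_j$ by a formal unit of $R_{j+1}$.
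\end{enumerate}
Lemma~\ref{lem:strata} gives $(\ast_{n+1})$. Assume $(\ast_{j+1})$, and let $f$ be as in $(\wh\ast_j)$. Apply Lemma~\ref{lem:strata} to the image of $f$ in $N_j$. We obtain a formal unit $u\in A_j$ and $g\in P_{j+1}$ with $uf\equiv y_jg\pmod{I\wh P_j}$. By \eqref{eq:nzd}, $g\in IP_{j+1}^\dd$. So $vg\in IP_{j+1}$ for a formal unit $v\in R_{j+1}$. Since $y_jP_{j+1}\subseteq\wh P_j$, we get $vuf\in I\wh P_j$. This proves $(\wh\ast_j)$.

For $j\ge2$ and $f\in P_j$, flatness gives $(I\wh P_j:f)=(IP_j:f)\wh P_j$. So $(\wh\ast_j)$ implies $(\ast_j)$ by Lemma~\ref{lem:descent}. We thus arrive at $(\wh\ast_1)$, which yields a formal unit of $\wh S$. By Lemma~\ref{lem:cartan}(b), we may replace it by a formal unit of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
For (a), it suffices to treat cases (I) and (II). Let $g\in S^r$, let $I$ be the ideal generated by its entries, and let $Z=\{a\in(S^\dd)^r:g\cdot a=0\}$. We must show that $Z\cap S^r$ generates $Z$. By the Artin--Rees lemma, choose $e$ and then $b$ such that
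\[
 Z\cap\fa^e(S^\dd)^r\subseteq\fa Z,\qquad IS^\dd\cap\fa^bS^\dd\subseteq\fa^eIS^\dd.
\]
The map $S/\fa^bS\to S^\dd/\fa^bS^\dd$ is an isomorphism in case (I), and it is flat by induction in case (II). So the module $\{a\in(S^\dd)^r:g\cdot a\in\fa^bS^\dd\}$, which contains $Z$, is generated by vectors $a_1,\dots,a_p\in S^r$. Each $g\cdot a_l$ lies in $S\cap\fa^eIS^\dd$. By Lemma~\ref{lem:krull}, after multiplying $a_l$ by a formal unit of $S$, we also have $g\cdot a_l\in\fa^eI\wh S$. Hence there are vectors $\xi_l\in Z$ and $\zeta_l\in\wh S^r$ with
\[
 g\cdot\zeta_l=0,\qquad \xi_l\equiv a_l\pmod{\fa^e(S^\dd)^r},\qquad \zeta_l\equiv a_l\pmod{\fa^e\wh S^r}.
\]
The $\xi_l$ generate $Z$ modulo $Z\cap\fa^e(S^\dd)^r$, so they generate $Z$ by Nakayama's lemma. Since $\wh S^\dd$ is flat over $S^\dd$,
\[
 \zeta_l-\xi_l\in\wh S^\dd Z\cap\fa^e(\wh S^\dd)^r\subseteq\fa\wh S^\dd Z.
\]
Thus $\zeta=\Theta\xi$ for a matrix $\Theta\equiv1\pmod\fa$ over $\wh S^\dd$. Take $\Psi$ from Lemma~\ref{lem:cartan}(a). The vectors $\Psi\zeta=(\Psi\Theta)\xi$ have entries in $\wh S\cap S^\dd=S$. They generate $Z$, because $\Psi\Theta$ is invertible over $S^\dd$. This proves (a).

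By (a) and \eqref{eq:square}, $\wh S/S$ is flat over $S$, which gives (b). In particular $I\wh S\cap S=I$, and (c) follows from Lemma~\ref{lem:krull}.
\end{proof}

\section{The dimensions of the formal power series rings}\label{sec:dim}

For $1\le i\le n+1$, put
\[
 \Lambda_i=D\ls{c_n}\ps{y_n}\cdots\ls{c_i}\ps{y_i},\qquad \varepsilon_i=y_i\cdots y_n,
\]
with $\Lambda_{n+1}=D$ and $\varepsilon_{n+1}=1$. Then $\F(L_i)\subseteq\F(\Lambda_i)$, and the latter ring is Noetherian. Call a prime of $\F(L_i)$ \emph{ordinary} if it is contracted from $\F(\Lambda_i)[1/\varepsilon_i]$.

\begin{lemma}\label{lem:ordinary}
The localization of $\F(L_i)$ at an ordinary prime is Noetherian, and every prime contained in an ordinary prime is ordinary. If $i\le n$, a prime containing no formal unit is ordinary and has height at most $\delta(\F)$.
\end{lemma}

\begin{proof}
The rings $\F(C_i)$ and $\F(L_{i+1}\ls{c_i}\ps{y_i})$ agree after inverting $y_i$. By repeated use of Theorem~\ref{thm:flat}(b), the map $\F(L_i)\to\F(\Lambda_i)[1/\varepsilon_i]$ is flat. This proves the first sentence.

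By parts (a) and (c) of that theorem, $\F(L_i^\dd)$ is faithfully flat over the localization of $\F(L_i)$ at the formal units. So a prime $Q$ containing no formal unit has height at most $\delta(\F)$, and it lifts to a prime $Q'$ of $\F(L_i^\dd)$. The ring $\F(\Lambda_i^\dd)/Q'\F(\Lambda_i^\dd)$ is nonzero and flat over $\F(L_i^\dd)/Q'$, and $\varepsilon_i$ is a nonzerodivisor on it by \eqref{eq:nzd}. Any of its minimal primes avoids $\varepsilon_i$ and lies over $Q'$. So $Q$ is ordinary.
\end{proof}

The next lemma shows that killing a formal unit completes the field and removes a variable.

\begin{lemma}\label{lem:weierstrass}
Let $i\le n$ and $s\ge1$, and let $u\in\F(L_i)$ be a formal unit. Then
\[
 \F(L_i)/(u)=\F(C_i)/(u).
\]
Let $\F'$ be obtained from $\F$ by omitting $x_s$. After a $k_i$-linear change of $X$, there is $e\ge0$ such that $1,x_s,\dots,x_s^{e-1}$ is a basis of $\F(C_i)/(u)$ over $\F'(C_i)$, and also of $\F(\Lambda_i)/(u)$ over $\F'(\Lambda_i)$.
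\end{lemma}

\begin{proof}
By \eqref{eq:square}, $u$ acts bijectively on $\F(C_i)/\F(L_i)$, which gives the first assertion.

Since $L_i$ injects into $\Omega_i$, setting $y_i=0$ in $u^*$ gives a nonzero element of $k_i[[X]]((c_i))$. Let $b\in k_i[[X]]$ be its lowest coefficient. Change $X$ so that $b(0,\dots,0,x_s)$ has finite order $e$. In Weierstrass division by $b$, each coefficient of the quotient and remainder is a finite $k_i$-linear combination of coefficients of the dividend. So $b$ is regular of degree $e$ in $\Lambda[[X]]_b$, with respect to $x_s$, for every weighted $k_i$-algebra $\Lambda$.

By Lemma~\ref{lem:regular}, $u$ is regular of degree $e$ in $\F(\Lambda_i)$ and in $P=\F(L_{i+1}\ls{c_i}\ps{y_i})$, and its image $\bar u$ is regular of degree $e$ in $\F(\Omega_i)$. To divide an element of $\F(C_i)=\F(\Omega_i)\oplus y_iP$ by $u$, first divide its component in $\F(\Omega_i)$ by $\bar u$. The error lies in $y_iP$ and can be divided there. Uniqueness is inherited from $P$.
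\end{proof}

\begin{proposition}\label{prop:upper}
Let $1\le i\le n+1$, and let $\F$ be a series functor in $s$ variables. Put $\delta=\delta(\F)$ and $r=\min\{s,n+1-i\}$. Let $m'=m$ if $s\ge n+1-i$, and $m'=0$ otherwise.
\begin{enumerate}
\item[(a)] If $r=0$, every prime of $\F(L_i)$ is ordinary. If $r\ge1$, every chain of nonordinary primes has length at most $r(\delta-1)$.
\item[(b)] One has $\dim\F(L_i)\le(r+1)\delta+m'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$. If $r=0$, then $i=n+1$ or $s=0$, and (b) is Corollary~\ref{cor:noeth}(a). For $i=n+1$, (a) is trivial. For $s=0$, formal units are units, and (a) follows from Lemma~\ref{lem:ordinary}.

Let $r\ge1$, and put $S=\F(L_i)$. With $\F'$ as in Lemma~\ref{lem:weierstrass}, put
\[
 S'=\F'(C_i)=N'\oplus y_iP',\qquad N'=\F'(\Omega_i),\qquad P'=\F'\bigl(L_{i+1}\ls{c_i}\ps{y_i}\bigr).
\]
Then $\dim N'\le\delta-1$. The induction hypothesis applies to $P'$, with the same $\delta$ and $m'$ and with $r-1$ in place of $r$.

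The primes of $S'$ containing $y_i$ are those of $N'$, since $(y_iP')^2\subseteq y_iS'$. The other primes correspond to the primes of $P'$ that avoid $y_i$. We record one observation.
\begin{enumerate}
\item[$(\dagger)$] If $\p\subseteq P'$ is prime and $\p\cap S'$ lies in a prime of $S'$ containing $y_i$, then $\p$ lies in a prime of $P'$ containing $y_i$.
\end{enumerate}
Otherwise $\p$ would contain some $1-y_i\beta$, and this element belongs to $S'$. By $(\dagger)$, if a chain in $S'$ has primes of both kinds, then the part avoiding $y_i$ extends by one step in $P'$. Hence
\begin{equation}\label{eq:Sprime}
 \dim S'\le\dim P'+\delta-1\le r\delta+m'+\delta-1.
\end{equation}

(a) By Lemma~\ref{lem:ordinary}, a chain of nonordinary primes of $S$ lies in $S/(u)$ for a formal unit $u$. By Lemma~\ref{lem:weierstrass}, it contracts to a chain of the same length in $S'$. Suppose that a member $Q$ contracts to a prime avoiding $y_i$. Then the corresponding prime of $P'$ is nonordinary. If not, it would lift to $\F'(\Lambda_i)[1/\varepsilon_i]$, and the equality
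\[
 \F(\Lambda_i)/(u)=\F'(\Lambda_i)\otimes_{S'}S/(u)
\]
would show that $Q$ is ordinary. The extra prime supplied by $(\dagger)$ is nonordinary too, because it contains a nonordinary prime. So the length of the chain is at most $(r-1)(\delta-1)+(\delta-1)$.

(b) Let $Q_0\subsetneq\dots\subsetneq Q_h$ be a chain in $S$. If no member contains a formal unit, then $h\le\delta$. Otherwise, let $Q_j$ be the first member containing a formal unit $u$, so that $j\le\delta+1$. If $Q_j$ is nonordinary, so are the later members, and (a) gives
\[
 h\le\delta+1+r(\delta-1)\le(r+1)\delta.
\]
If $Q_j$ is ordinary, then $S_{Q_j}$ is Noetherian, so $Q_j/(u)$ has height at least $j-1$. In this case $h\le1+\dim S/(u)\le1+\dim S'$, and \eqref{eq:Sprime} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $1\le s\le n$, and let $\mu$ be a nonnegative integer with $\mu\le\dim L_{s+1}$. Then $T[[X]]$ has a chain of primes of length $(s+1)^2+\mu$ that begins with $(0)$ and whose second member is not contained in $(X)$.
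\end{proposition}

\begin{proof}
For $1\le j\le s+1$, put
\begin{align*}
 U_j&=\G_j(L_j)[[x_j,\dots,x_s]]_b\ls t,\\
 V_j&=\G_j(\Omega_j)[[x_{j+1},\dots,x_s]]_b\ls t\qquad(j\le s).
\end{align*}
Then $U_1=T[[X]][1/t]$ and $V_j\subseteq U_{j+1}$. Apply Lemma~\ref{lem:weierstrass} to the formal unit $x_j-c_j$, with $x_j$ as the distinguished variable and $e=1$. This gives
\begin{equation}\label{eq:quot}
 U_j/(x_j-c_j)\cong V_j\oplus y_jU_{j+1}\qquad(j\le s).
\end{equation}
On series with coefficients in $k_j$, the quotient map is the substitution $x_j\mapsto c_j$.

Choose elements $\tau_l,\tau_l'\in k_j$ that are algebraically independent over $k_{j-1}$, and consider the substitutions
\begin{equation}\label{eq:subst}
 x_l\mapsto\tau_lc_j\quad(j<l\le s),\qquad y_l\mapsto\tau_l't\quad(1\le l\le j-2),\qquad y_{j-1}\mapsto0,
\end{equation}
omitting the last if $j=1$. Each initial segment of this list defines a homomorphism from $V_j$ to a domain of iterated Laurent series. Indeed, every coefficient of the result is a finite sum, since the substituted variables have nonnegative exponents and the exponents of $t$ are bounded below. The kernels form a chain of length $s-1$ in $V_j$, starting at $(0)$. For $j\ge2$, only its last member contains $y_{j-1}$.

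For $j\ge2$, the composite $V_{j-1}\subseteq U_j\to V_j$ followed by all of \eqref{eq:subst} is injective. This is because $V_{j-1}$ has coefficients in $k_{j-1}$, and distinct monomials of $V_{j-1}$ are sent either to multiples of distinct monomials or to multiples of the same monomial by distinct power products of the $\tau_l,\tau'_l$. For $j=1$, the same argument shows that $k_0[[X]]$ is mapped injectively.

We claim that $U_j$ has a chain of primes of length $\mu+(s+2-j)s$, starting at $(0)$, with the following property when $j\ge2$: only its last member contains $y_{j-1}$, and this member meets $V_{j-1}$ in zero. For $j=s+1$, reduce coefficients along a chain of length $\mu$ in $L_{s+1}$ that starts at $(0)$, and then make the $s$ substitutions \eqref{eq:subst} for $y_1,\dots,y_s$.

Given the chain in $U_{j+1}$, contract it to the ring \eqref{eq:quot}. It remains strict, and its last member becomes $y_jU_{j+1}$, with quotient $V_j$. Continue with the chain of length $s-1$ in $V_j$. Pull everything back to $U_j$ and insert $(0)$ at the beginning. The length has grown by $s$, and the claim follows.

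The last prime in $U_1$ is the kernel of a map that acts on each $t$-coefficient separately and is injective on $k_0[[X]]$. Its contraction to $T[[X]]$ therefore lies in $\m[[X]]$, and it does not contain $t$. Appending $\m[[X]]$ and a chain of length $s$ in $k_0[[X]]$ gives total length $\mu+(s+1)s+1+s$. The second member contains $t^a(x_1-c_1)$ for large $a$, and this series has nonzero constant term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $T$ as in \eqref{eq:T}. By Propositions~\ref{prop:T} and~\ref{prop:upper}(b), with $i=1$ and $\delta=s$, a chain in $T[[X]]$ that avoids $t$ has length at most $(\min\{s,n\}+1)s+m'$. A chain of primes containing $t$ has length at most $s$. Thus
\[
 d_s(T)\le(\min\{s,n\}+2)s+1+m',
\]
where $m'=0$ for $s<n$ and $m'=m$ for $s\ge n$. For $s\le n$, Proposition~\ref{prop:lower} shows that equality holds.
\end{proof}

\section{The realization of dimension sequences}\label{sec:sequences}

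We now combine countably many of these rings. We need one more consequence of Theorem~\ref{thm:flat}: if $K$ is the fraction field of $T$, then
\begin{equation}\label{eq:Tflat}
 T[[X]]\longrightarrow K[[X]]\quad\text{is flat}.
\end{equation}
Indeed, $T[[X]][1/t]\to L_1[[X]]((t))$ is flat by part (a) of that theorem. The target is Noetherian, and its $(X)$-adic completion $L_1((t))[[X]]$ is faithfully flat over $K[[X]]$.

\begin{proposition}\label{prop:glue}
Let $T_1,T_2,\dots$ be rings of the form \eqref{eq:T} with the same field $k_0$. There is a one-dimensional domain $R$ with the following properties for every $s$.
\begin{enumerate}
\item[(a)] One has $d_s(R)\le\sup_nd_s(T_n)$.
\item[(b)] If a chain of primes $(0)\subsetneq Q_1\subsetneq\dots\subsetneq Q_h$ in some $T_n[[X]]$ has $Q_1\not\subseteq(X)$, then $d_s(R)\ge h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_n=T_n[1/t]$. As in Lemma~\ref{lem:dense}, perturbing by elements of $t^a\Bbbk[[t]]$, we find a family $(f_{n,\alpha})_{\alpha<\kappa}$ in $K_n$ that is algebraically independent over $k_0$ and meets every coset of every $t^aT_n$. Let $L=\Bbbk(Y_{n,\alpha}:n\ge1,\ \alpha<\kappa)$ be a rational function field. Embed $L$ in $K_n$ by sending $Y_{n,\alpha}$ to $f_{n,\alpha}$ and the other variables to algebraically independent elements of $k_0$. Put
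\[
 R=\{a\in L:\text{the image of $a$ in $K_n$ lies in $T_n$ for all }n\}.
\]
Each nonzero element of $L$ involves finitely many variables, so it is a unit in all but finitely many $T_n$. Choose $\pi_n=Y_{n,\alpha}$ with $f_{n,\alpha}\in t+t^2T_n$. Then $\pi_nT_n=tT_n$, the element $\pi_n$ is a unit in the other $T_{n'}$, and
\[
 R/\pi_n^aR\cong T_n/t^aT_n\qquad(a\ge1).
\]
Every nonzero element of $R$ divides a product of powers of the $\pi_n$. It follows that $R$ has fraction field $L$, that its nonzero primes are the distinct maximal ideals contracted from the $T_n$, and that $(\prod_nT_n)/R$ is an $L$-vector space. For a finite set $F$ of indices, put $\pi_F=\prod_{n\in F}\pi_n$. The Chinese remainder theorem shows that $R[1/\pi_F]$ is dense in $\prod_{n\in F}K_n$ for the $t$-adic topologies.

We claim that $R[[X]]\to L[[X]]$ is flat. Let $g\in R[[X]]^r$, and let $Z$ be its syzygy module over $L[[X]]$. Truncating multipliers and clearing denominators, we find a standard basis of $(g)L[[X]]$ inside $(g)R[[X]]$. Choose $F$ so that its leading coefficients are units of $R'=R[1/\pi_F]$. Division by this basis can be carried out in $R'[[X]]$. It expresses $g$ in terms of the basis and produces Schreyer's generators for the syzygies of the basis. So $Z$ has a minimal generating set $\xi_1,\dots,\xi_p$ with entries in $R'[[X]]$.

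For $n\in F$, by \eqref{eq:Tflat}, the syzygy module $K_n[[X]]Z$ has a minimal generating set $\zeta_n$ with entries in $T_n[[X]]$. Write $\zeta_n=\Theta_n\xi$ with $\Theta_n$ invertible over $K_n[[X]]$. We construct matrices $\Phi$ over $R'[[X]]$ and $\Psi_n$ over $T_n[[X]]$ with $\Psi_n\Theta_n=\Phi$ for all $n\in F$. Take $\Phi_0=\pi_F^a\cdot1$ with $a$ large. For a monomial $X^\alpha\ne1$, the equation reads
\[
 \Psi_{n,\alpha}\Theta_{n,0}=\Phi_\alpha-(\text{terms already determined}).
\]
By density, we can choose $\Phi_\alpha$ over $R'$ so that each $\Psi_{n,\alpha}$ has entries in $T_n$. The vectors $\Phi\xi=\Psi_n\zeta_n$ then have entries in $R[[X]]$, and they generate $Z$. This proves the claim.

The quotient $(\prod_nT_n)[[X]]/R[[X]]$ is flat over $L[[X]]$, hence over $R[[X]]$. So each $T_n[[X]]$ is flat over $R[[X]]$. Every maximal ideal of $R[[X]]$ is contracted from some $T_n[[X]]$, and (a) follows by going down.

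In (b), the prime $Q_1$ contains an element $t^a-q$ with $q\in(X)$. Every $f\in(X)^jT_n[[X]]$ has the form $f'+t^af''$, where $f'\in(X)^jR[[X]]$ and $f''\in(X)^jT_n[[X]]$. Thus
\[
 f=f'+(t^a-q)f''+qf'',\qquad qf''\in(X)^{j+1}T_n[[X]].
\]
Iterating, we see that $R[[X]]\to T_n[[X]]/Q_1$ is surjective. Its kernel is nonzero, because $R[[X]]$ is not local. So the chain contracts to a chain of length $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $n\ge1$, let $T_n$ be the ring \eqref{eq:T} with parameters $n$ and $m=d_n-(n+1)^2$. Theorem~\ref{thm:local} gives $d_n(T_n)=d_n$, and $d_s(T_n)=(s+1)^2\le d_s$ for $1\le s<n$. For $s>n$ it gives
\[
 d_s(T_n)\le d_n+(n+2)(s-n)\le d_s.
\]
Let $R$ be the domain of Proposition~\ref{prop:glue}. Then $\dim R=1$, and $d_s(R)\le d_s$ for $s\ge1$ by part (a). Part (b), applied to the chains of Proposition~\ref{prop:lower} in $T_s[[X]]$, gives equality. This settles the case $d_0=1$.

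In general, use $R\times k_0[z_1,\dots,z_{d_0}]$. Its dimension is $d_0$, and its power series ring in $s\ge1$ variables has dimension $\max\{d_s,d_0+s\}=d_s$.
\end{proof}

\begin{corollary}\label{cor:growth}
For every function $\varphi\colon\N_0\to\N_0$, there is a one-dimensional domain $R$ with
\[
 \varphi(s)\le\dim R[[x_1,\dots,x_s]]<\infty\qquad\text{for all }s\ge1.
\]
One-dimensional domains realize continuum many sequences with all terms finite.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to sequences with $d_0=1$ and sufficiently large differences.
\end{proof}

The last corollary carries the classification of pairs in \cite{TVN} to any number of variables, for rings of large dimension.

\begin{corollary}\label{cor:jump}
Let $n\ge1$ and $d\ge n^2+n+1$, and let $M\in\N_0\cup\{\infty\}$. There is a ring $R$ with
\[
 \dim R[[x_1,\dots,x_s]]=d+s\quad(0\le s<n),\qquad \dim R[[x_1,\dots,x_n]]=M
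\]
if and only if $M\ge d+n$.
\end{corollary}

\begin{proof}
The condition is necessary because $d_n\ge d_{n-1}+1$. Conversely, let $T$ be given by Theorem~\ref{thm:local} with $m=M-(n+1)^2\ge0$. The ring $T\times k_0[z_1,\dots,z_d]$ has the required dimensions, since $(s+1)^2\le d+s$ for $s\le n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold73}
J.~T. Arnold, \emph{Krull dimension in power series rings}, Trans. Amer. Math. Soc. \textbf{177} (1973), 299--304.

\bibitem{Arnold81}
J.~T. Arnold, \emph{Power series rings over discrete valuation rings}, Pacific J. Math. \textbf{93} (1981), 31--33.

\bibitem{Arnold82}
J.~T. Arnold, \emph{Power series rings with finite Krull dimension}, Indiana Univ. Math. J. \textbf{31} (1982), 897--911.

\bibitem{ArnoldGilmer}
J.~T. Arnold and R. Gilmer, \emph{The dimension sequence of a commutative ring}, Amer. J. Math. \textbf{96} (1974), 385--408.

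\bibitem{CCD}
J.~T. Condo, J. Coykendall, and D.~E. Dobbs, \emph{Formal power series rings over zero-dimensional SFT-rings}, Comm. Algebra \textbf{24} (1996), 2687--2698.

\bibitem{Coykendall}
J. Coykendall, \emph{The SFT property does not imply finite dimension for power series rings}, J. Algebra \textbf{256} (2002), 85--96.

\bibitem{dJP}
T. de Jong and G. Pfister, \emph{Local Analytic Geometry}, Vieweg, 2000.

\bibitem{FR}
D. Ferrand and M. Raynaud, \emph{Fibres formelles d'un anneau local noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 295--311.

\bibitem{Heitmann}
R.~C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

\bibitem{Jaffard}
P. Jaffard, \emph{Th\'eorie de la dimension dans les anneaux de polyn\^omes}, M\'emor. Sci. Math. 146, Gauthier-Villars, 1960.

\bibitem{KangPark}
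B.~G. Kang and M.~H. Park, \emph{Krull dimension of mixed extensions}, J. Pure Appl. Algebra \textbf{213} (2009), 1911--1915.

\bibitem{Nagata}
M. Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem{Olberding}
B. Olberding, \emph{A counterpart to Nagata idealization}, J. Algebra \textbf{365} (2012), 199--221.

\bibitem{Seidenberg}
A. Seidenberg, \emph{A note on the dimension theory of rings}, Pacific J. Math. \textbf{3} (1953), 505--512.

\bibitem{TTVN}
V.-H. Tran, P.~T. Toan, T.~N. Vo, and T.~M. Nguyen, \emph{Polynomial extensions do not preserve the strong finite type property}, arXiv:2608.26044 (2026).

\bibitem{TVN}
V.-H. Tran, T.~N. Vo, and T.~M. Nguyen, \emph{Dimensions of a ring and its formal power series ring}, arXiv:2609.17854 (2026).

\end{thebibliography}

\end{document}
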